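\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\udim}{\overline{\dim}_B}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}

\title[Chaotic systems and noisy measurements]{Reconstruction and prediction of chaotic systems from noisy time-delayed measurements}
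\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takens-type embedding and prediction theorems assume that a time series is recorded exactly. When Gaussian noise is added, the orbit of a hyperbolic system cannot be recovered, and general deconvolution recovers the distribution of the delay vectors only at a logarithmic rate. We prove that the system itself can nevertheless be learned at a polynomial rate, at every noise level. For a uniformly expansive map, in particular for any hyperbolic set, and a prevalent observable, $n$ noisy scalar measurements determine the distribution of the noiseless delay vectors up to an error $n^{-c/\log(2s)}$, where $s$ is the scale of the noise. For exponentially mixing measures the same rate holds for the prediction map, as soon as the number of delays exceeds the box-counting dimension of the phase space. The estimators use no knowledge of the dynamics, and the noise may have any known distribution. The distribution of the delay vectors is recovered at a polynomial rate also under Gaussian noise of unknown variance. The order $1/\log s$ of the exponent is optimal, and without expansivity the rate can be logarithmic. We also show that the prediction map of a prevalent observable is H\"older continuous, answering a question of Bara\'nski, Gutman and \'Spiewak.
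\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delayed measurements and observational noise}

Let $T\colon X\to X$ be a Lipschitz map of a compact set $X\subset\R^N$, observed through a function $h\colon X\to\R$. The method of delays represents a state $x$ by the vector
\[
\phi(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x))\in\R^k .
\]
By the theorems of Takens \cite{T81} and of Sauer, Yorke and Casdagli \cite{SYC91}, for typical $h$ this representation is faithful when $k$ exceeds twice the dimension, provided $T$ is injective and has few periodic points of low period. Schroer, Sauer, Ott and Yorke \cite{SSOY98} conjectured that half as many delays suffice to predict $h(T^kx)$ from $\phi(x)$ with probability one. Bara\'nski, Gutman and \'Spiewak \cite{BGS} proved this for all Lipschitz systems, with the Hausdorff dimension of the measure as the threshold. They deduced that the Farmer--Sidorowich algorithm \cite{FS87} learns the \emph{prediction map} $\phi(x)\mapsto\phi(Tx)$ from one long ergodic time series. The threshold is sharp \cite{BGSfew}, and further properties of the reconstruction and of the algorithms were established in \cite{S25,S26}.

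All these results concern exact measurements. An experiment records instead
\begin{equation}\label{eq:data}
z_i=h(T^ix)+\xi_i,\qquad i=0,\ldots,n-1,
\end{equation}
where we take the errors $\xi_i$ to be independent, with a common law $\lambda$. The noise blurs the reconstructed attractor, and local averaging of the data no longer converges to the prediction map. How much can be learned in this situation is an old question, see \cite{CEFG91}.

Two classical results are discouraging. Lalley \cite{L99} showed that under Gaussian noise the orbit of a hyperbolic system cannot be consistently recovered. One may ask only for the distribution of the delay vectors, but this is a deconvolution problem, and for Gaussian noise and independent signals its optimal rate is logarithmic in $n$ \cite{CH88,F91,WY20}. The positive results known to us have a different scope. The orbit of an expansive system can be recovered if the noise is bounded and smaller than a separation threshold of the system \cite{L99,LN06}. Maximum likelihood is consistent in certain parametrized families of systems \cite{MMNP15}. The best forecast based on noisy delay vectors can be learned \cite{SA09}, but it differs from the prediction map. Dependence between coordinates can identify even an unknown noise law, again with slow rates \cite{GLL22}. We know of no earlier polynomial rate for recovering an unknown chaotic system, outside a parametric family, under Gaussian noise of fixed size.

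We show that such a rate holds for all hyperbolic systems, however large the noise is. The expansion responsible for chaos is what makes this possible.

\subsection{Reconstruction from a noisy time series}

\begin{defn}\label{def:exp}
Let $T\colon X\to X$ be a surjective Lipschitz map. An \emph{orbit} is a sequence $(x_j)_{j\in\Z}$ with $Tx_j=x_{j+1}$, and $(h(x_j))_{j\in\Z}$ is its \emph{time series}. The observable $h$ \emph{separates orbits} if distinct orbits have distinct time series. The map $T$ is \emph{uniformly expansive} if there are $\delta_0,C>0$ and $\theta\in(0,1)$ such that for any two orbits and every $n\ge0$,
\[
\max_{|j|\le n}\|x_j-x'_j\|\le\delta_0\quad\Longrightarrow\quad\|x_0-x_0'\|\le C\theta^n .
\]
A $T$-invariant probability measure $\mu$ is \emph{exponentially mixing} if there are $C>0$ and $\rho\in(0,1)$ with $|\int f\cdot g\circ T^j\,d\mu-\int f\,d\mu\int g\,d\mu|\le C\rho^j\|f\|_{\Lip}\|g\|_{\Lip}$ for all Lipschitz $f,g$ and $j \ge 0$.
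\end{defn}

Expanding maps are uniformly expansive. So is a diffeomorphism on any compact hyperbolic set \cite[Section~6.4]{KH95}, which covers Anosov maps, Axiom~A attractors and horseshoes. Gibbs measures on mixing basic sets, including the natural (SRB) measures, are exponentially mixing \cite{B75}. For a uniformly expansive map, a prevalent Lipschitz observable separates orbits (Proposition~\ref{prop:sep}).

The estimator requires a compact interval $J\supset h(X)$ and the law $\lambda$, and nothing else. Call $s\ge1$ a \emph{scale} of $\lambda$ if its characteristic function satisfies $|\widehat\lambda|\ge1/2$ on $[-1/s,1/s]$. Every probability measure has a scale, and for Gaussian noise of variance $\sigma^2$ one can take $s=\max\{1,\sigma\}$. Fix a probability measure $\vartheta$ on $\Q\cap[-1,1]$ giving positive mass to each point. For probability measures $P,P'$ on $\R^\Z$ put
\begin{equation}\label{eq:d}
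\dd_s(P,P')=\sum_{\ell\ge0}2^{-\ell-1}\int\big|\widehat P(t/s)-\widehat{P'}(t/s)\big|\,d\vartheta^{\otimes(2\ell+1)}(t),
\end{equation}
where $t=(t_{-\ell},\ldots,t_\ell)$ and $\widehat P(t)=\int\exp(\mathrm i\sum_jt_jy_j)\,dP(y)$. Let $P*\lambda$ be the law obtained from $P$ by adding independent noise of law $\lambda$ to every coordinate. Let $\mS(J)$ be the compact convex set of shift-invariant probability measures on $J^\Z$.

\begin{defn}[{\bf The estimator}]\label{def:est}
Extend the data \eqref{eq:data} to an $n$-periodic sequence, and let $P_n$ be the uniform distribution on its $n$ shifts. Let $\nu_n$ be a minimizer of $\dd_s(\nu*\lambda,P_n)$ over $\nu\in\mS(J)$.
\end{defn}

All such choices are understood to be measurable in the data. We write $\nu^{(k)}$ for the law of $(y_0,\ldots,y_{k-1})$ under $\nu$, and $W$ for the $1$-Wasserstein distance. The distribution of the noiseless delay vectors along the observed orbit is
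\[
\mu_{x,n}^{(k)}=\frac1n\sum_{i=0}^{n-1}\delta_{\phi(T^ix)} .
\]
Our main result is the following.

\begin{thm}[{\bf Time-delay reconstruction under noise}]\label{thm:main}
Let $T\colon X\to X$ be uniformly expansive and let $h\colon X\to J$ be a Lipschitz observable separating orbits. There are $c>0$ and constants $C_k$ such that for every noise law $\lambda$ with scale $s$, all $k,n\in\N$ and every $x\in X$,
\[
\E\,W\big(\nu_n^{(k)},\mu_{x,n}^{(k)}\big)\le C_k\,n^{-c/\log(2s)} .
\]
If $\mu$ is exponentially mixing and $x$ is drawn from $\mu$ independently of the noise, then the same holds with $\phi_*\mu$ in place of $\mu_{x,n}^{(k)}$, with $C_k$ depending also on $\mu$.
\end{thm}

The first assertion needs neither an invariant measure nor any mixing. The noise need not have moments, and it may be much larger than the signal. If it is Gaussian, its size need not be known.

\begin{thm}[{\bf Unknown noise level}]\label{thm:unknown}
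There are estimators $\sigma_n$ and $\tilde\nu_n$, depending only on the data and $J$, with the following property. If $T,h$ are as in Theorem~{\rm\ref{thm:main}}, the noise is centred Gaussian of variance $\sigma^2$ and $k\in\N$, then there are $C,\gamma>0$ such that for all $x\in X$ and $n\in\N$,
\[
\E\Big(\min\{1,|\sigma_n-\sigma|\}+W\big(\tilde\nu_n^{(k)},\mu_{x,n}^{(k)}\big)\Big)\le Cn^{-\gamma}.
\]
\end{thm}

The next result shows that the dependence on the noise level in Theorem~\ref{thm:main} is of the right order, and that finite-dimensional determinism alone does not give a polynomial rate.

\begin{thm}[{\bf Lower bounds}]\label{thm:lower}
Let the noise be centred Gaussian of variance $\sigma^2$, and let $R_n=\inf\sup_{x\in X}\E\,W(\nu,\mu_{x,n}^{(1)})$. The infimum is over all estimators $\nu$, which may depend on $T$, $h$ and $\sigma$.
\begin{enumerate}[$(i)$]
\item There is a horseshoe $X\subset\R^2$ with a linear observable separating orbits, such that $R_n\ge n^{-2/\log\sigma}$ for every $\sigma\ge2$ and all large $n$.
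\item There is a bi-Lipschitz homeomorphism of a compact set $X\subset\R^4$ with a Lipschitz observable separating orbits, such that $R_n\ge\frac1{10}(\log n)^{-2}$ for every $\sigma>0$ and all large $n$.
\end{enumerate}
\end{thm}

Thus the number of measurements needed to resolve a hyperbolic system to accuracy $\eps$ under strong noise is at most $\eps^{-C\log\sigma}$, and in general at least $\eps^{-c\log\sigma}$.

\subsection{Prediction}

Consider the set of laws which are compatible with the data,
\[
\mC_n=\{\nu\in\mS(J):\dd_s(\nu*\lambda,P_n)\le n^{-1/4}\}.
\]
Let $S_n\colon J^k\to J$ be a continuous function minimizing, up to $1/n$, the quantity
\begin{equation}\label{eq:minimax}
\sup_{\nu\in\mC_n}\int|y_k-S_n(y_0,\ldots,y_{k-1})|\,d\nu(y).
\end{equation}
If $\mC_n=\emptyset$, let $S_n$ be constant. The following theorem says that $S_n$ recovers the deterministic law of the time series, also in the range of $k$ where $\phi$ may have self-intersections.

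\begin{thm}[{\bf Time-delay prediction under noise}]\label{thm:predict}
Let $T\colon X\to X$ be uniformly expansive, let $\mu$ be exponentially mixing and let $k>\udim X$. For a prevalent Lipschitz observable $h$ and any compact interval $J\supset h(X)$ there are $C,c>0$ such that for every noise law $\lambda$ with scale $s$ and every $n\in\N$,
\[
\E\int|h(T^kx')-S_n(\phi(x'))|\,d\mu(x')\le C\,n^{-c/\log(2s)} .
\]
Here the initial point of the data is drawn from $\mu$ independently of the noise.
\end{thm}

To pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:predict} one needs a modulus of continuity for the prediction map. Question~(5) in \cite[Section~9]{BGS} asks whether this map is typically H\"older, and whether it is pointwise H\"older in the probabilistic setting. For diffeomorphisms of a manifold $M$, pointwise Lipschitz bounds requiring $k\ge\dim M$ were obtained in \cite{S25}. Hausdorff dimension is too weak for such estimates in general (see the discussion in \cite{S25}). In terms of the upper box-counting dimension we answer both questions for all Lipschitz systems.

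\begin{thm}[{\bf H\"older regularity of the prediction map}]\label{thm:holder}
Let $T\colon X\to X$ be a Lipschitz map of a compact set $X\subset\R^N$, and let $\mu$ be a Borel probability measure on $X$. For a prevalent Lipschitz observable $h$ and every $k\in\N$ there are $C,\beta>0$ such that the following hold.
\begin{enumerate}[$(i)$]
\item If $k>2\udim X$, then $|h(T^kx)-h(T^kx')|\le C\|\phi(x)-\phi(x')\|^\beta$ for all $x,x'\in X$.
\item If $k>\udim X$, then $\mu(B_\eps)\le C\eps^\beta$ for all $\eps\in(0,1)$, where
\[
B_\eps=\{x:\|\phi(x)-\phi(x')\|<\eps\text{ and }|h(T^kx)-h(T^kx')|>C\eps^\beta\text{ for some }x'\in X\}.
\]
In particular, for $\mu$-almost every $x$ the inequality in $(i)$ holds for all $x'$, with a constant depending on $x$.
\end{enumerate}
\end{thm}

\subsection{Why expansion helps}

Noisy data give access to averages of polynomials, or of trigonometric polynomials of low frequency, in the noiseless signal. The cost grows at least exponentially with the degree. In a fixed number of variables, polynomials of degree $m$ resolve only the scale $1/m$, and this is the source of the logarithmic rate.

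For an expansive system, the fine digits of $h(x)$ are the coarse digits of the neighbouring measurements. Hence $m$ consecutive values, each known to a fixed precision, determine the middle one to exponential precision. The difficulty is that a polynomial of bounded degree reads even a coarse digit with a small error. Making these errors exponentially small one by one would require total degree of order $m^2$ or more. However, the errors are themselves functions of the sequence of coarse digits. They form an operator which is close to the identity at each site, though not in norm, and we invert this operator exactly. As a result, every Lipschitz function of the delay vector is approximated exponentially well by polynomials of \emph{bounded} degree in each of $O(m)$ measurements. A further argument shows that these polynomials exclude all competing stationary processes, so the estimator does not have to know the system.

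The inversion is a non-commutative version of Dobrushin's induction for polymer models \cite{D96}, and is related to the inversion formula of Cartier and Foata \cite{CF69}. In a discrete setting, polynomial sample bounds under strong noise are known for sparse distributions on the Boolean cube \cite{DST16}. Estimating a variance by the largest value compatible with the data goes back to Lindsay \cite{Li89}. Theorem~\ref{thm:holder} combines the rank alternative of \cite[Proposition~3.1]{BGS} with the \L ojasiewicz inequality and a covering argument in the style of \cite{SYC91,HK99}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. The inversion is carried out in Section~\ref{sec:comb}. Section~\ref{sec:stab} derives from it a stability estimate for deconvolution (Theorem~\ref{thm:stab}), which is the core of the paper. Section~\ref{sec:typical} deals with prevalent observables and contains the proof of Theorem~\ref{thm:holder}. Theorems~\ref{thm:main}, \ref{thm:unknown} and~\ref{thm:predict} are proved in Section~\ref{sec:est}, and Theorem~\ref{thm:lower} in Section~\ref{sec:ex}. Section~\ref{sec:open} lists open questions.

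\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
The shift on sequences is $(\tau y)_j=y_{j+1}$. Intervals of indices consist of integers, and $|I|$ is the number of elements of such an interval. A function of a sequence is \emph{$n$-local} if it depends only on the coordinates in $[-n,n]$. We write $\|F\|$ for the supremum norm of a function, and $\|f\|_{\Lip}$ for the sum of the supremum norm and the Lipschitz constant. The distance $W(P,P')$ is the supremum of $\int g\,dP-\int g\,dP'$ over $1$-Lipschitz functions $g$. If $D>\udim X$, then for $\eps\in(0,1)$ the set $X$ can be covered by $O(\eps^{-D})$ sets of diameter at most $\eps$. The letters $C,c$ denote positive constants whose values may change.

\subsection*{Prevalence}
Let $h_1,\ldots,h_M$ be a basis of the polynomials on $\R^N$ of degree less than $2k$, and put $h_\alpha=h+\sum_i\alpha_ih_i$. A Borel set of Lipschitz observables is \emph{prevalent} in the sense of \cite{HSY92} if, for every $h$, it contains $h_\alpha$ for Lebesgue-almost every $\alpha\in\R^M$. Countable intersections of prevalent sets are prevalent. The polynomials $h_i$ span the functions on any set of at most $2k$ points.

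\subsection*{Singular values}
Let $\phi_\alpha$ be the $k$-delay coordinate map of $h_\alpha$. The map $\alpha\mapsto\phi_\alpha(x)-\phi_\alpha(x')$ is affine, with linear part
\[
D_{x,x'}=\big[h_i(T^jx)-h_i(T^jx')\big]_{0\le j<k,\ 1\le i\le M}.
\]
Denote its $k$-th singular value by $\sigma_k(D_{x,x'})$. For a fixed ball $B\subset\R^M$ we have \cite[Lemma~4.2]{SYC91}
\begin{equation}\label{eq:trans}
\Leb\{\alpha\in B:\|\phi_\alpha(x)-\phi_\alpha(x')\|\le\eps\}\le C\big(\eps/\sigma_k(D_{x,x'})\big)^k .
\end{equation}

\section{Combinatorics of local corrections}\label{sec:comb}

Fix a finite set $\mA$ and $\theta\in(0,1)$, and put $q=\theta^{-1/16}$. Suppose we are given $r$-local functions $e_{a,r}\colon\mA^\Z\to\R$, for $a\in\mA$ and $r\ge0$, such that
\begin{equation}\label{eq:e}
\sum_ae_{a,r}=0,\qquad\sum_a|e_{a,r}|\le\kappa\theta^r .
\end{equation}
For an $n$-local function $F$ on $\mA^\Z$ define
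\begin{equation}\label{eq:K}
KF(v)=\sum_{w\in\mA^{[-n,n]}}F(w)\prod_{|j|\le n}\Big(\one_{w_j=v_j}+\sum_{r\ge0}e_{w_j,r}(\tau^jv)\Big),\qquad v\in\mA^\Z .
\end{equation}
By the first condition in \eqref{eq:e}, the result does not change when $n$ is increased. One may think of $K$ as altering all letters of $v$ simultaneously, with small signed weights that depend on the neighbouring letters. We assume $\kappa\le(q-1)(1-\theta)$, so that
\begin{equation}\label{eq:Knorm}
\|KF\|\le q^{2n+1}\|F\|.
\end{equation}

\begin{prop}\label{prop:inverse}
There is $\kappa_0=\kappa_0(\theta)>0$ such that if $\kappa\le\kappa_0$, then for every $n$-local function $G$ there are $(n+l)$-local functions $F_l$, $l\ge0$, with
\[
\|F_l\|\le\theta^{l/2}q^{2(n+l)+1}\|G\|\qquad\text{and}\qquad\sum_{l\ge0}KF_l=G .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a formal inverse.} A \emph{move} is a pair $(j,r)\in\Z\times\{0,1,\ldots\}$, with \emph{centre} $j$ and \emph{support} $[j-r,j+r]$. A \emph{configuration} $\Gamma$ is a finite set of moves with distinct centres. Its support is the union of the supports of its moves, and its \emph{degree} is $\deg\Gamma=\sum_{(j,r)\in\Gamma}(r+1)$. Put
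\[
A_\Gamma F(v)=\sum_wF(v^w)\prod_{(j,r)\in\Gamma}e_{w_j,r}(\tau^jv),
\]
where $w$ assigns a letter to each centre, and $v^w$ is $v$ with these letters substituted. In particular $A_\emptyset=\Id$. If $\Gamma$ and $\Gamma'$ have disjoint supports, then the substitutions of one do not affect the weights of the other, so
\begin{equation}\label{eq:commute}
A_{\Gamma\cup\Gamma'}=A_\Gamma A_{\Gamma'}=A_{\Gamma'}A_\Gamma .
\end{equation}
By \eqref{eq:e}, $A_\Gamma F=0$ if $F$ does not depend on the coordinate at one of the centres of $\Gamma$.

Expanding the product in \eqref{eq:K} gives $K=\sum_{i\ge0}K_i$, where $K_i=\sum_{\deg\Gamma=i}A_\Gamma$ and $K_0=\Id$. If $F$ is $n'$-local, then only configurations supported in $[-n'-i,n'+i]$ contribute to $K_iF$, so $K_iF$ is $(n'+i)$-local. Moreover, $\sum_i\|K_iF\|\le q^{2n'+1}\|F\|$. Define
\begin{equation}\label{eq:rec}
F_0=G,\qquad F_l=-\sum_{i=1}^lK_iF_{l-i}.
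\end{equation}
Then $F_l$ is $(n+l)$-local. Once the bound on $\|F_l\|$ is proved, the double series $\sum_{i,l}K_iF_l$ converges absolutely, because $\theta^{1/2}q^4<1$. By \eqref{eq:rec} its sum is $G$. It remains to prove the bound.

\smallskip
\emph{Step 2: inversion on a finite interval.} Let $V=[a,b]$ be a finite interval of indices and let $\zeta\in\mathbb C$, $|\zeta|\le\theta^{-1/2}$. All operators in this step act on complex functions on $\mA^V$, with the supremum norm. For $a-1\le j\le b$ let
\[
U_j=\sum\zeta^{\deg\Gamma}A_\Gamma,
\]
the sum being over configurations supported in $[a,j]$. Thus $U_{a-1}=\Id$. We claim that for small $\kappa$,
\begin{equation}\label{eq:finite}
U_b\text{ is invertible and }\|U_b^{-1}\|\le q^{|V|}.
\end{equation}

Join two moves if their supports intersect. The support of a connected configuration is an interval. Let $B_I$ be the sum of $\zeta^{\deg\Gamma}A_\Gamma$ over connected configurations with support exactly $I$. Put $\rho=\theta^{1/8}$. A move $(j,r)$ contributes to the norm a factor of at most
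\[
|\zeta|^{r+1}\kappa\theta^r\le\kappa\theta^{-3/4}\rho^{2(2r+1)} .
\]
The numbers $2r+1$ add up to at least $|I|$, so one factor $\rho^{|I|}$ can be extracted. Summing over all non-empty configurations with centres in $I$ gives
\[
\|B_I\|\le b_{|I|},\qquad\text{where}\quad b_l=\rho^l\big((1+\kappa')^l-1\big),\quad\kappa'=\kappa\theta^{-3/4}\sum_{r\ge0}\rho^{2r+1}.
\]
Since $\rho q<1$, we can choose $\kappa_0$ so small that
\begin{equation}\label{eq:small}
\sum_{l\ge1}b_lq^{l-1}\le1-1/q .
\end{equation}

Sort the configurations in $U_j$ according to the connected component whose support contains $j$, if there is one. By \eqref{eq:commute},
\[
U_j=U_{j-1}+\sum_{i=a}^jB_{[i,j]}U_{i-1}.
\]
We show by induction on $j$ that $U_j$ is invertible and that $R_j=U_{j-1}U_j^{-1}$ has norm at most $q$. If this holds for the indices smaller than $j$, then
\[
U_jU_{j-1}^{-1}=\Id+\sum_{i=a}^jB_{[i,j]}R_iR_{i+1}\cdots R_{j-1},
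\]
where an empty product is the identity. By \eqref{eq:small} the sum has norm at most $1-1/q$. So the left-hand side has an inverse of norm at most $q$, which completes the induction. As $U_b^{-1}=R_a\cdots R_b$, this proves \eqref{eq:finite}.

\smallskip
\emph{Step 3: the Cauchy estimate.} Fix $l$ and take $V=[-n-l,n+l]$. By Step~1, every configuration contributing to $F_0,\ldots,F_l$ in \eqref{eq:rec} is supported in $V$. Hence $F_l$ is the $l$-th Taylor coefficient of the function $\zeta\mapsto U_b^{-1}G$. By \eqref{eq:finite}, this function is holomorphic near the disc $|\zeta|\le\theta^{-1/2}$ and is bounded on the disc by $q^{2(n+l)+1}\|G\|$. The Cauchy estimate gives the required bound.
\end{proof}

\section{Stability bounds}\label{sec:stab}

In this section the dynamics enters only through its set of time series.

\begin{defn}
A non-empty closed set $Y\subset J^\Z$ with $\tau Y=Y$ is \emph{exponentially expansive} if there are $\delta,C_0>0$ and $\theta\in(0,1)$ such that for $y,y'\in Y$ and $n\ge0$,
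\begin{equation}\label{eq:E}
\max_{|j|\le n}|y_j-y'_j|\le\delta\quad\Longrightarrow\quad|y_0-y'_0|\le C_0\theta^n .
\end{equation}
\end{defn}

\begin{thm}[{\bf H\"older stability of deconvolution}]\label{thm:stab}
Let $Y\subset J^\Z$ be exponentially expansive. There are $c>0$ and constants $C_k$, depending only on $Y$, $J$ and $\vartheta$, with the following property. Let $s\ge1$, $b\in(0,1]$, and suppose $|\widehat\lambda|\ge b$ on $[-1/s,1/s]$. Then for every probability measure $\mu$ on $Y$, every $\nu\in\mS(J)$ and every $k\in\N$,
\[
W(\nu^{(k)},\mu^{(k)})\le C_k\,\dd_s(\nu*\lambda,\mu*\lambda)^{\gamma},\qquad\gamma=\frac{c}{\log(2s/b)}\le\frac14 .
\]
\end{thm}

Note that $\nu$ is an arbitrary stationary law on $J^\Z$, while $\mu$ need not be stationary. The proof occupies the rest of this section.

\subsection*{Random coding and exact decoding}
Fix a $C^1$ partition of unity $(\chi_a)_{a\in\mA_0}$ on $J$, with $\mA_0$ finite and all supports of diameter at most $\delta$. A word $v\in\mA_0^{[-n,n]}$ is \emph{compatible} with a sequence $y$ if $\chi_{v_j}(y_j)>0$ for $|j|\le n$. Define $n$-local functions $\pi_n\colon\mA_0^\Z\to J$ recursively. If $v|_{[-n,n]}$ is compatible with some $y\in Y$, choose one such $y$ for this word and put $\pi_n(v)=y_0$. Otherwise put $\pi_n(v)=\pi_{n-1}(v)$, where $\pi_{-1}$ is a constant in $J$. By \eqref{eq:E}, we have $|\pi_n-\pi_{n-1}|\le C_0\theta^{n-1}$ for $n\ge1$. So the limit $\pi_\infty=\lim\pi_n$ exists. Again by \eqref{eq:E}, $\pi_\infty(v)=y_0$ whenever all central words of $v$ are compatible with $y\in Y$.

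We use two independent codings at once. Put $\mA=\mA_0\times\mA_0$ and $\chi_{(a,a')}=\chi_a\chi_{a'}$. Let $\pi,\pi'\colon\mA^\Z\to J$ be $\pi_\infty$ applied to the first and the second component, respectively. For any $y\in J^\Z$, let $\E_y$ be the expectation over a random sequence $v\in\mA^\Z$ with independent letters, where $v_j=a$ with probability $\chi_a(y_j)$. Under $\E_y$ the variables $\pi,\pi'$ are independent and identically distributed. Define the \emph{decoding error}
\[
D(y)=\E_y|\pi(v)-y_0| .
\]
Then $D(\tau^jy)=\E_y|\pi(\tau^jv)-y_j|$. For $y\in Y$ we have $\pi(\tau^jv)=\pi'(\tau^jv)=y_j$ almost surely, so $D=0$ on $Y$.

For a function $G$ on $\mA^\Z$ put
\[
\|G\|_\theta=\|G\|+\sup\{\theta^{-n}|G(v)-G(v')|:n\ge0,\ v=v'\text{ on }[-n,n]\}.
\]
The norms $\|\pi\|_\theta$ and $\|\pi'\|_\theta$ are finite. Let $G^{[n]}$ be obtained from $G$ by setting all letters outside $[-n,n]$ equal to a fixed letter, and let $G^{[-1]}=0$. The functions $G_n=G^{[n]}-G^{[n-1]}$ are $n$-local, depend linearly on $G$, and satisfy
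\begin{equation}\label{eq:decomp}
G=\sum_{n\ge0}G_n,\qquad\|G_n\|\le\theta^{n-1}\|G\|_\theta .
\end{equation}

\subsection*{Replacing the partition of unity}
The next proposition shows that any sufficiently close approximation of the functions $\chi_a$ can be used in their place, with no loss of precision on $Y$. Put $\theta_1=\theta^{1/4}$.

\begin{prop}\label{prop:transfer}
There are $\eta_0,C_1>0$ with the following property. Let $p_a\in C^1(J)$, $a\in\mA$, satisfy $\sum_ap_a=1$ and $\sum_a\|p_a-\chi_a\|_{\Lip}\le\eta\le\eta_0$. For every $G$ with $\|G\|_\theta\le1$ there are $l$-local functions $H_l$, with $\|H_l\|\le C_1$, such that the functions
\[
Q_m(y)=\sum_{l=0}^m\ \sum_{w\in\mA^{[-l,l]}}H_l(w)\prod_{|j|\le l}p_{w_j}(y_j)
\]
satisfy, for all $m\ge0$ and all $y\in J^\Z$,
\begin{equation}\label{eq:transfer}
|Q_m(y)-\E_yG|\le C_1\theta_1^m+C_1\eta\sum_{j\in\Z}\theta_1^{|j|}D(\tau^jy).
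\end{equation}
\end{prop}

\begin{proof}
Put $e_a=p_a-\chi_a$ and decompose $e_a\circ\pi=\sum_re_{a,r}$ as in \eqref{eq:decomp}. Since $\sum_ae_a=0$, condition \eqref{eq:e} holds with $\kappa=C\eta$. Choose $\eta_0\le q-1$ so small that Section~\ref{sec:comb} applies. Let $F_{n,i}$, $i\ge0$, be the functions given by Proposition~\ref{prop:inverse} for $G_n$, and put $H_l=\sum_{n+i=l}F_{n,i}$. This function is $l$-local, and
\[
q^{2l+1}\|H_l\|\le q^{4l+2}\sum_{n=0}^l\theta^{n-1}\theta^{(l-n)/2}\le C\theta_1^l .
\]
The same estimate and \eqref{eq:Knorm} justify rearranging the series, so
\begin{equation}\label{eq:KH}
\sum_{l\ge0}KH_l=G,\qquad\|KH_l\|\le C\theta_1^l .
\end{equation}

By the independence of the letters of $v$,
\[
\sum_wH_l(w)\prod_{|j|\le l}p_{w_j}(y_j)=\E_y\sum_wH_l(w)\prod_{|j|\le l}\big(\one_{w_j=v_j}+e_{w_j}(y_j)\big).
\]
If each $y_j$ inside the last product is replaced by $\pi(\tau^jv)$, the right-hand side becomes $\E_yKH_l$. Make these replacements one at a time. Each factor has $\ell^1$-norm at most $1+\eta\le q$ as a function of $w_j$, and the $j$-th factor changes by at most $\eta|y_j-\pi(\tau^jv)|$ in this norm. Hence the total change is at most
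\[
q^{2l}\|H_l\|\,\eta\sum_{|j|\le l}D(\tau^jy)\le C\eta\,\theta_1^l\sum_{|j|\le l}D(\tau^jy).
\]
Summing over $l\le m$ and using \eqref{eq:KH} gives \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:stab}]
Write $\dd=\dd_s(\nu*\lambda,\mu*\lambda)$ and $\overline D=\int D\,d\nu<\infty$. Let $\eta\le\eta_0$ be a small number, fixed in Step~2 in terms of $Y$ and $J$ only. The constants denoted by $C$ in Steps~1 and~2 do not depend on $\eta$ or $s$.

\smallskip
\emph{Step 1: functions visible through the noise.} Choose real polynomials $P_a$ of degree at most $d\ge1$ with $\sum_aP_a=1$ and $\sum_a\|P_a-\chi_a\|_{\Lip}\le\eta/2$ on $J$. For an integer $r\ge2d$ put
\[
\omega=\frac1{rs},\qquad u(y)=\frac{\sin\omega y}{\omega},\qquad p_a=P_a\circ u .
\]
As $r\to\infty$, the function $u$ tends to the identity in $C^1(J)$, uniformly in $s\ge1$. So we can fix $r$, independently of $s$, such that $1/2\le u'\le1$ on $J$ and the $p_a$ satisfy the assumptions of Proposition~\ref{prop:transfer}.

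Let $Q_m$ be any function given by that proposition, and let $Q$ be either $Q_m$ or $(u(y_0)-Q_m)^2$. Then $Q$ is a trigonometric polynomial in $y_{-m},\ldots,y_m$, with frequencies in $\{j\omega:|j|\le2d\}$ in each variable. The sum of the moduli of the coefficients of $u$ is $rs$. Hence the corresponding sum for $Q$ is at most $(2s)^{A(m+1)}$, where $A$ depends only on the choices made above. Each frequency vector of $Q$ has the form $t/s$ with $t_j\in\frac1r\Z\cap[-1,1]$. Let $\vartheta_0>0$ be the smallest $\vartheta$-mass of a point in this finite set. By \eqref{eq:d},
\[
b^{2m+1}|\widehat\nu(t/s)-\widehat\mu(t/s)|\le2^{m+1}\vartheta_0^{-2m-1}\dd .
\]
Therefore
\begin{equation}\label{eq:moments}
\Big|\int Q\,d\nu-\int Q\,d\mu\Big|\le\Lambda^{m+1}\dd,\qquad\Lambda=(2s/b)^{A'},
\end{equation}
where $A'\ge1$ does not depend on $s$, $b$, $m$, $\mu$ or $\nu$.

Consider $m$ with $\Lambda^{m+1}\dd\le1$, and put $\eps_m=\theta_1^m+(\Lambda^{m+1}\dd)^{1/2}$. Integrate \eqref{eq:transfer} with respect to $\nu$ and $\mu$. The last term vanishes on $Y$, and its $\nu$-integral is at most $C\eta\overline D$ by stationarity. Together with \eqref{eq:moments}, this gives
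\begin{equation}\label{eq:compare}
\Big|\int\E_yG\,d\nu(y)-\int\E_yG\,d\mu(y)\Big|\le C\|G\|_\theta(\eta\overline D+\eps_m).
\end{equation}

\smallskip
\emph{Step 2: the decoding error is small under $\nu$.} Apply \eqref{eq:compare} to $G=|\pi-\pi'|$. Since $\E_yG=0$ for $y\in Y$, we obtain
\begin{equation}\label{eq:var}
\int\E_y|\pi-\pi'|\,d\nu(y)\le C(\eta\overline D+\eps_m).
\end{equation}
Next take $G=u\circ\pi$, which satisfies $\|G\|_\theta\le C$, and the corresponding function $Q_m$, rescaled accordingly. On $Y$ we have $\E_yG=u(y_0)$, so $|u(y_0)-Q_m(y)|\le C\theta_1^m$ there. The comparison \eqref{eq:moments} for the square of this difference gives $\int(u(y_0)-Q_m)^2\,d\nu\le C\eps_m^2$; here we enlarge $A'$, if necessary, to account for the rescaling. By the Cauchy--Schwarz inequality and \eqref{eq:transfer},
\begin{equation}\label{eq:bias}
\int|u(y_0)-\E_yu(\pi)|\,d\nu(y)\le C(\eta\overline D+\eps_m).
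\end{equation}
As $1/2\le u'\le1$, and $\pi'$ has the same law as $\pi$ and is independent of it,
\[
\tfrac12D(y)\le\E_y|u(\pi)-u(y_0)|\le\E_y|\pi-\pi'|+|\E_yu(\pi)-u(y_0)| .
\]
Thus \eqref{eq:var} and \eqref{eq:bias} yield $\overline D\le C\eta\overline D+C\eps_m$. The constant does not depend on $\eta$, so we can fix $\eta$ with $C\eta\le1/2$. We conclude that
\begin{equation}\label{eq:Dsmall}
\overline D\le C\eps_m .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $g$ be a $1$-Lipschitz function on $J^k$ vanishing at some point, and put $G=g(\pi,\pi\circ\tau,\ldots,\pi\circ\tau^{k-1})$. Then $\|G\|_\theta\le C_k$ and
\[
|g(y_0,\ldots,y_{k-1})-\E_yG|\le\sum_{j<k}D(\tau^jy).
\]
By \eqref{eq:compare} and \eqref{eq:Dsmall}, $W(\nu^{(k)},\mu^{(k)})\le C_k\eps_m$.

If $\dd=0$, let $m\to\infty$. If $0<\dd\le\Lambda^{-2}$, take the largest $m$ with $\Lambda^{m+1}\le\dd^{-1/2}$. Then
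\[
\eps_m\le\theta_1^{-2}\,\dd^{\,\log(1/\theta_1)/(2\log\Lambda)}+\dd^{1/4},
\]
which gives the assertion. If $\dd>\Lambda^{-2}$, then $\dd^\gamma\ge e^{-2cA'}$, and the assertion holds because $J^k$ is bounded.
\end{proof}

\section{Typical observables -- proof of Theorem~\ref{thm:holder}}\label{sec:typical}

Fix $k$, a Lipschitz observable $h$ and a closed ball $B\subset\R^M$ of parameters. Write
\[
\Delta_\alpha(x,x')=\|\phi_\alpha(x)-\phi_\alpha(x')\|,\qquad\Delta^+_\alpha(x,x')=|h_\alpha(T^kx)-h_\alpha(T^kx')| .
\]
We begin with a quantitative form of the alternative in \cite[Proposition~3.1]{BGS}.

\begin{lem}\label{lem:loj}
There are $C,p\ge1$ such that for all $x,x'\in X$ and $\alpha\in B$,
\[
\Delta_\alpha^+(x,x')^p\le C\big(\sigma_k(D_{x,x'})+\Delta_\alpha(x,x')\big).
\]
\end{lem}

\begin{proof}
For $L>0$ let $\Sigma$ be the set of all systems of points $x_j,x_j'\in\R^N$, $0\le j\le k$, with real values $v_j,v_j'$ attached to them, subject to the following conditions. All points and values have norm at most $L$. Any two values differ by at most $L$ times the distance of the corresponding points. For any two points with indices smaller than $k$, the distance of their successors is at most $L$ times their own distance. Here the successor of $x_j$ is $x_{j+1}$, and that of $x_j'$ is $x_{j+1}'$. The set $\Sigma$ is compact and semialgebraic. For large $L$ it contains the systems $x_j=T^jx$, $x_j'=T^jx'$ with the values of $h_\alpha$, for all $x,x'\in X$ and $\alpha\in B$.

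The formulas for $\sigma_k(D_{x,x'})$, $\Delta_\alpha$ and $\Delta_\alpha^+$ define continuous semialgebraic functions $\sigma_k$, $\Delta$ and $\Delta^+$ on $\Sigma$. Suppose $\sigma_k=\Delta=0$ at an element of $\Sigma$. The conditions above make the value and the successor well-defined functions of a point. Put $m_j=\delta_{x_j}-\delta_{x_j'}$. Since $\sigma_k=0$, the interpolation property of the polynomials $h_i$ shows that $m_0,\ldots,m_{k-1}$ are linearly dependent. So for some $i<k$ the measure $m_i$ lies in the span of the preceding ones. Pushing this relation forward $k-i$ times by the successor map shows that $m_k$ lies in the span of $m_0,\ldots,m_{k-1}$. Integrating the value function, we get $\Delta^+=0$.

The \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR98} states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^p\le C|f|$ for some $C,p\ge1$. We apply it to $f=\sigma_k+\Delta$ and $g=\Delta^+$.
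\end{proof}

\begin{lem}\label{lem:cover}
Let $D>\udim X$. For $\eps\in(0,1)$, $t>0$ and $x\in X$,
\begin{align*}
\Leb\{\alpha\in B:\exists\,x'\ \ \Delta_\alpha(x,x')<\eps,\ \sigma_k(D_{x,x'})>t\}&\le C\eps^{k-D}t^{-k},\\
\Leb\{\alpha\in B:\exists\,x_1,x_2\ \ \Delta_\alpha(x_1,x_2)<\eps,\ \sigma_k(D_{x_1,x_2})>t\}&\le C\eps^{k-2D}t^{-k},
\end{align*}
where $C$ does not depend on $\eps$, $t$ or $x$.
\end{lem}

\begin{proof}
Cover $\{x':\sigma_k(D_{x,x'})>t\}$ by $O(\eps^{-D})$ of its subsets of diameter at most $\eps$, and choose a point in each. The maps $\phi_\alpha$, $\alpha\in B$, are uniformly Lipschitz. So for $\alpha$ in the first set, $\Delta_\alpha(x,x')\le C\eps$ at one of the chosen points, and \eqref{eq:trans} applies. For the second bound, cover the corresponding subset of $X\times X$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:holder}]
We may fix $k$. For given $C$ and $\beta$, each of the two inequalities defines a closed set of observables; in (ii) this follows from Fatou's lemma, as the inequalities defining $B_\eps$ are strict. Hence the sets of observables in question are Borel, and it suffices to consider almost every $\alpha\in B$.

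Let $\eps_i=2^{-i}$ and $0<\beta<1/p$. By Lemma~\ref{lem:loj}, for large $i$,
\begin{equation}\label{eq:bad}
\Delta_\alpha(x,x')<\eps_i\quad\text{and}\quad\Delta_\alpha^+(x,x')>\eps_i^\beta
\end{equation}
together imply $\sigma_k(D_{x,x'})>c\eps_i^{\beta p}$.

In case (i), choose $D>\udim X$ and $\beta$ with $k(1-\beta p)>2D$. By Lemma~\ref{lem:cover} and the Borel--Cantelli lemma, for almost every $\alpha$ and all large $i$ no pair satisfies \eqref{eq:bad}. This gives the H\"older bound.

In case (ii), choose $D>\udim X$ and $\beta$ with $k(1-\beta p)\ge D+2\beta$. Let $E_i(\alpha)$ be the set of $x$ such that \eqref{eq:bad} holds for some $x'$. By Lemma~\ref{lem:cover} and Fubini's theorem, $\int_B\mu(E_i(\alpha))\,d\alpha\le C\eps_i^{2\beta}$. Hence $\sum_i\eps_i^{-\beta}\mu(E_i(\alpha))<\infty$ for almost every $\alpha$. If $\eps_{i+1}<\eps\le\eps_i$ and the constant in the definition of $B_\eps$ is at least $2$, then $B_\eps\subset E_i(\alpha)$. This proves the estimate. Almost every $x$ lies in only finitely many of the sets $E_i(\alpha)$, which gives the last assertion.
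\end{proof}

\begin{prop}\label{prop:sep}
Let $T$ be uniformly expansive. A prevalent Lipschitz observable separates orbits. For every Lipschitz observable separating orbits, the set $Y$ of time series of all orbits is exponentially expansive.
\end{prop}

\begin{proof}
The space of orbits is compact and metrizable, so the observables separating orbits form a $G_\delta$ set. Fix $k>2\udim X$. Letting $\eps\to0$ in Lemma~\ref{lem:cover}, we see that for almost every $\alpha$, the equality $\phi_\alpha(x)=\phi_\alpha(x')$ implies $\sigma_k(D_{x,x'})=0$. By expansivity there are finitely many periodic points of period at most $2k$, and $h_\alpha$ is injective on this finite set for almost every $\alpha$.

Take $\alpha$ with both properties. Suppose two orbits have the same time series, and $x_0\ne x_0'$. Then $m_i=\delta_{x_i}-\delta_{x_i'}\ne0$ for all $i\le0$. For each $j$ the measures $m_j,\ldots,m_{j+k-1}$ are linearly dependent. Pushing forward as in Lemma~\ref{lem:loj}, we find that they span all $m_i$ with $i\ge j$. Letting $j\to-\infty$ shows that the points $x_i,x_i'$, $i\le0$, form a set of at most $2k$ elements. Hence $x_0$ and $x_0'$ are periodic with periods at most $2k$. Since $h_\alpha(x_0)=h_\alpha(x_0')$, this is a contradiction.

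If $h$ separates orbits, then by compactness there are $\delta>0$ and $\ell\in\N$ such that $|h(x_j)-h(x_j')|\le\delta$ for $|j|\le\ell$ implies $\|x_0-x_0'\|\le\delta_0$. So if two time series are $\delta$-close on $[-n,n]$, the orbits are $\delta_0$-close on $[-n+\ell,n-\ell]$. Now \eqref{eq:E} follows from Definition~\ref{def:exp}.
\end{proof}

\section{Estimation -- proofs of Theorems~\ref{thm:main}, \ref{thm:unknown} and~\ref{thm:predict}}\label{sec:est}

Let $Y$ be the set of time series, which is exponentially expansive by Proposition~\ref{prop:sep}. Extend $x$ to an orbit with $x_0=x$, and let $y\in Y$ be its time series. The measure $\mu_{x,n}=\frac1n\sum_{i=0}^{n-1}\delta_{\tau^iy}$ on $Y$ has the marginals $\mu_{x,n}^{(k)}$ defined in the introduction. Let $\nu_{x,n}\in\mS(J)$ be the uniform distribution on the shifts of the periodic extension of $(y_0,\ldots,y_{n-1})$. If $x$ is drawn from an invariant measure $\mu$, we draw its orbit from the natural extension of $\mu$. The law $\tilde\mu$ of $y$ is then stationary and carried by $Y$, and $\tilde\mu^{(k)}=\phi_*\mu$.

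\begin{lem}\label{lem:sampling}
For every $\lambda$ and $s\ge1$, with an absolute constant $C$,
\[
\dd_s(\nu_{x,n}*\lambda,\mu_{x,n}*\lambda)\le C/n,\qquad\E\,\dd_s(P_n,\nu_{x,n}*\lambda)\le Cn^{-1/2}.
\]
If $x$ is drawn from an exponentially mixing measure $\mu$, then $\E\,\dd_s(P_n,\tilde\mu*\lambda)\le Cn^{-1/2}$, with $C$ depending only on $T$, $h$ and $\mu$.
\end{lem}

\begin{proof}
Consider the $\ell$-th term of \eqref{eq:d} and fix $t$. All but at most $2\ell$ of the windows $[i-\ell,i+\ell]$, $0\le i<n$, lie in $[0,n-1]$. This gives the first bound.

If $2\ell+1\le n$, then $\widehat{P_n}(t/s)$ is an average of $n$ random variables of modulus one, and its mean is $\widehat{\nu_{x,n}*\lambda}(t/s)$. Each of them is independent of all but $4\ell+1$ of these variables. So the variance is at most $(4\ell+1)/n$, and the expected deviation is at most $C\sqrt{(\ell+1)/n}$. The latter bound is trivial if $2\ell+1>n$. Summing over $\ell$ gives the second estimate.

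Finally, $\widehat{\mu_{x,n}}(t/s)$ is a Birkhoff average, starting at $x_{-\ell}$, of a function of modulus one whose Lipschitz norm is at most $L^{\ell+1}$, with $L$ depending on $T$ and $h$. Its correlations are at most $\min\{1,CL^{2\ell+2}\rho^j\}$, and their sum over $j$ is at most $C(\ell+1)$. Hence $\E\,\dd_s(\mu_{x,n}*\lambda,\tilde\mu*\lambda)\le Cn^{-1/2}$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:main}]
Since $\nu_{x,n}\in\mS(J)$ and $\nu_n$ is a minimizer,
\[
\dd_s(\nu_n*\lambda,\mu_{x,n}*\lambda)\le2\,\dd_s(P_n,\nu_{x,n}*\lambda)+C/n .
\]
Apply Theorem~\ref{thm:stab} with $b=1/2$ to $\nu_n$ and $\mu_{x,n}$. By Jensen's inequality and Lemma~\ref{lem:sampling}, the expected error is at most $C_kn^{-\gamma/2}$, where $\gamma=c/\log(4s)\ge c/(2\log(2s))$. For the second assertion, use $\dd_s(\nu_n*\lambda,\tilde\mu*\lambda)\le2\,\dd_s(P_n,\tilde\mu*\lambda)$ in the same way.
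\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:predict}]
Let $h$ separate orbits and satisfy Theorem~\ref{thm:holder}(ii). Such observables are prevalent. Let $L$ be the length of $J$. For $\eps\in(0,1)$ define $F_\eps\colon J^k\to J$ by
\[
F_\eps(w)=\min\Big\{\max J,\ \min_{x'\in X}\Big(h(T^kx')+\frac L\eps\|w-\phi(x')\|\Big)\Big\}.
\]
This function is $(L/\eps)$-Lipschitz. If $x\notin B_\eps$, then $h(T^kx)-C\eps^\beta\le F_\eps(\phi(x))\le h(T^kx)$, since points $x'$ with $\|\phi(x)-\phi(x')\|\ge\eps$ give a value of at least $\max J$. Write $\mathcal R(F,\nu)=\int|y_k-F(y_0,\ldots,y_{k-1})|\,d\nu$. It follows that $\mathcal R(F_\eps,\tilde\mu)\le C\eps^\beta$.

By Lemma~\ref{lem:sampling}, $\tilde\mu\in\mC_n$ with probability at least $1-Cn^{-1/4}$. On this event Theorem~\ref{thm:stab} gives $W(\nu^{(k+1)},\tilde\mu^{(k+1)})\le Cn^{-\gamma/4}$ for every $\nu\in\mC_n$. By the choice of $S_n$ in \eqref{eq:minimax},
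\[
\mathcal R(S_n,\tilde\mu)\le\sup_{\nu\in\mC_n}\mathcal R(S_n,\nu)\le\sup_{\nu\in\mC_n}\mathcal R(F_\eps,\nu)+\frac1n\le C\eps^\beta+\frac C\eps\,n^{-\gamma/4}+\frac1n .
\]
Take $\eps=n^{-\gamma/8}$. Off this event the error is at most $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:unknown}]
Let $\lambda_v$ be the centred Gaussian law of variance $v^2$. Define $\sigma_n$ as the largest $v\in[0,n]$ for which some $\nu\in\mS(J)$ satisfies $\dd_1(\nu*\lambda_v,P_n)\le n^{-1/4}$, and let $\tilde\nu_n$ be such a measure $\nu$. If there is no such $v$, choose both arbitrarily.

We may assume that $n$ is large. By Lemma~\ref{lem:sampling}, outside an event of probability $Cn^{-1/4}$ the pair $(\sigma,\nu_{x,n})$ is admissible. We work on this good event. Then $\sigma_n^2=\sigma^2+\Delta^2$ with $\Delta\ge0$, and the measure $\nu'=\tilde\nu_n*\lambda_\Delta$ satisfies
\begin{equation}\label{eq:nuprime}
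\dd_1(\nu'*\lambda_\sigma,\mu_{x,n}*\lambda_\sigma)\le3n^{-1/4}.
\end{equation}

First, $\Delta\to0$ as $n\to\infty$, uniformly in $x$ and on the good event. Otherwise, pass to a subsequence along which $\Delta\to\Delta_\infty\in(0,\infty]$ and the one-dimensional marginals of $\tilde\nu_n$ and $\mu_{x,n}$ converge to measures $P$ and $P'$ on $J$. By \eqref{eq:nuprime}, $\widehat P(t)e^{-\Delta_\infty^2t^2/2}=\widehat{P'}(t)$ for all non-zero $t\in\Q\cap[-1,1]$. If $\Delta_\infty=\infty$, this contradicts the continuity of $\widehat{P'}$ at $0$. If $\Delta_\infty<\infty$, both sides are entire, so $P'$ is a Gaussian convolution of $P$. This contradicts the compactness of its support.

Let $J'$ be the closed $1$-neighbourhood of $J$, and obtain $\nu''\in\mS(J')$ from $\nu'$ by projecting each coordinate to $J'$. A given coordinate is changed with probability at most $2e^{-1/(2\Delta^2)}$. Apply Theorem~\ref{thm:stab} on $J'$, with $s=1$ and $b=e^{-\sigma^2/2}$. By \eqref{eq:nuprime}, for every $l\in\N$,
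\begin{equation}\label{eq:upper}
W\big((\nu'')^{(l)},\mu_{x,n}^{(l)}\big)\le C_l\big(n^{-1/4}+e^{-1/(2\Delta^2)}\big)^\gamma .
\end{equation}

Let $Y_l\subset J^l$ be the projection of $Y$ to the coordinates $0,\ldots,l-1$. By \eqref{eq:E}, the sequences compatible with one word in $\mA_0^{[-m,l-1+m]}$ have projections within $C_l\theta^m$ of each other. So $Y_l$ is covered by $C_l\eps^{-D}$ balls of radius $\eps$, where $D=2\log\#\mA_0/\log(1/\theta)$ does not depend on $l$. Fix $l>D$, and assume $\Delta>0$, as we may in estimating it. The measure $(\nu')^{(l)}$ has a density bounded by $\Delta^{-l}$. Hence it gives mass at most $C\eps^{l-D}\Delta^{-l}$ to the $\eps$-neighbourhood of $Y_l$, and for $\eps<1$ so does $(\nu'')^{(l)}$. Taking $\eps=c\Delta^{l/(l-D)}$ makes this mass at most $1/2$, so
\[
W\big((\nu'')^{(l)},\mu_{x,n}^{(l)}\big)\ge\tfrac c2\Delta^{l/(l-D)} .
\]
Since $\Delta\to0$, comparison with \eqref{eq:upper} gives $\Delta\le Cn^{-\gamma'}$ for some $\gamma'>0$. Now $0\le\sigma_n-\sigma\le\Delta$ and $W(\tilde\nu_n^{(k)},(\nu'')^{(k)})\le C_k\Delta$. Inequality \eqref{eq:upper} with $l=k$ completes the proof.
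\end{proof}

\section{Counterexamples}\label{sec:ex}

Both parts of Theorem~\ref{thm:lower} use the standard two-point argument. Suppose $x$ is drawn from one of two distributions, labelled $\pm$, and the two resulting laws of the data are within total variation distance $1/5$. Suppose also that for a $1$-Lipschitz function $g$ and some $\eps>0$, we have $\pm\int g\,d\mu_{x,n}^{(1)}\ge\eps$ with probability at least $9/10$ under the distribution $\pm$. For any estimator $\nu$, the sign of $\int g\,d\nu$ is wrong with probability at least $2/5$ under one of the two distributions. Therefore
\begin{equation}\label{eq:lecam}
R_n\ge\tfrac3{10}\,\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\rm\ref{thm:lower}(i)]
Identify $a\in\{-1,1\}^\Z$ with the point
\[
\Big(2\sum_{j\ge0}3^{-j-1}a_j,\ 2\sum_{j\ge0}3^{-j-1}a_{-j-1}\Big)\in\R^2 .
\]
The shift becomes an affine horseshoe. Let $h$ be the first coordinate, which separates orbits.

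Put $m=\lceil\log(100n)/\log\sigma\rceil$ and divide the indices into blocks $[im,(i+1)m)$. Let $\Pi_0$ be the uniform Bernoulli measure. Let $\Pi_\pm$ be $\Pi_0$ conditioned on the product of the letters being $\pm1$ in each block that meets $[0,n)$.

The signal is the image of $(a_j)_{j\ge0}$ under a linear map $H\colon\ell^2\to\R^n$ of norm at most $1$. Let $Z_j=a_j+\xi_j'$, where the $\xi_j'$ are independent Gaussian variables of variance $\sigma^2$. Adding to $HZ$ an independent Gaussian vector of covariance $\sigma^2(\Id-HH^*)$ produces the law of the data. So it suffices to compare the laws of $Z$.

In one conditioned block, the density of $Z$ under $\Pi_\pm$ relative to $\Pi_0$ is $1\pm\prod_j\tanh(Z_j/\sigma^2)$. Its second moment under $\Pi_0$ is at most
\[
1+\Big(\frac{1+\sigma^2}{\sigma^4}\Big)^m\le1+\sigma^{-m}\le1+\frac1{100n}.
\]
The blocks are independent, so the $\chi^2$-divergence from the law under $\Pi_0$ is at most $e^{1/100}-1$. The laws of the data under $\Pi_+$ and $\Pi_-$ are therefore within total variation distance $1/5$.

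If $a$ and $a'$ differ somewhere in $[0,m)$, then $|h(a)-h(a')|\ge2\cdot3^{-m}$. So there is a $1$-Lipschitz function $g$ with $g(h(a))=3^{-m}a_0\cdots a_{m-1}$, and
\[
\int g\,d\mu_{x,n}^{(1)}=\frac{3^{-m}}n\sum_{i=0}^{n-1}a_i\cdots a_{i+m-1}.
\]
Under $\Pi_\pm$, the at least $n/m$ products with $m\mid i$ equal $\pm1$. Each of the other products has mean zero and is independent of all but $3m$ of them. By Chebyshev's inequality, for large $n$ their sum has modulus at most $n/(2m)$ with probability at least $9/10$. Thus \eqref{eq:lecam} holds with $\eps=3^{-m}/(2m)$. Since $\log3<2$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:lower}(ii)]
For $m\in\N$ let $Y_m$ be the set of sequences which are non-zero exactly on one residue class modulo $m$, with non-zero entries in $\{1+i/m:0\le i\le m\}$. Let $Y_\infty$ consist of the sequences with at most one non-zero entry, lying in $[1,2]$. The union $Y$ of all these sets is compact, and the shift is a bi-Lipschitz homeomorphism of $Y$ in the metric $\max_j4^{-|j|}|y_j-y_j'|$. Put $b_j=\one_{y_j\ne0}$ and
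\[
\Psi(y)=\Big(\sum_{j\ge0}4^{-j}y_j,\ \sum_{j\ge0}4^{-j}b_j,\ \sum_{j<0}4^{j}y_j,\ \sum_{j<0}4^{j}b_j\Big).
\]

The map $\Psi$ is Lipschitz. To see that it is bi-Lipschitz, consider $y,y'\in Y$ and the indices $j\ge0$; the negative ones are treated in the same way. Let $j_0\le\infty$ be the first index with $b_j\ne b_j'$. The second coordinates of $\Psi(y)$ and $\Psi(y')$ differ by at least $\frac234^{-j_0}$. This controls, up to a constant, the contribution of the indices $j\ge j_0$ both to the metric and to the first coordinate. If $[0,j_0)$ contains at most one non-zero entry of $y$, the first coordinate then controls the remaining term. Otherwise $y$ and $y'$ lie in the same set $Y_m$, and on $[0,j_0)$ they differ by multiples of $1/m$ of size at most $1$. Since $\sum_{i\ge1}4^{-im}\le1/(2m)$, the first non-zero term $4^{-j}|y_j-y_j'|$ is at least twice the sum of the later ones in this range. So again the first coordinate controls the metric.

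Put $X=\Psi(Y)$, $T=\Psi\circ\tau\circ\Psi^{-1}$ and $h(\Psi(y))=y_0$. This observable is Lipschitz and separates orbits. Let $m=\lceil\log n\rceil$. Draw $y\in Y_m$ with independent non-zero entries at the multiples of $m$, all with law $\rho_+$ or all with law $\rho_-$, where
\[
\rho_\pm=2^{1-m}\sum_{i:\,(-1)^i=\pm1}\binom mi\delta_{1+i/m}.
\]
Let $f$ be the density of the noise. The difference of the densities of $\rho_+*\lambda$ and $\rho_-*\lambda$ is, up to sign and translation, $2^{1-m}$ times the $m$-th finite difference of $f$ with step $1/m$. The norms of the Hermite polynomials give $\|f^{(m)}\|_{L^1}\le\sigma^{-m}\sqrt{m!}$. Hence the laws of the data are within total variation distance
\[
n\,2^{-m}m^{-m}\sigma^{-m}\sqrt{m!}\le n(2\sigma\sqrt m)^{-m},
\]
which tends to $0$. Take a $1$-Lipschitz function $g$ with $g(0)=0$ and $g(1+i/m)=(-1)^i/(2m)$. Then $\pm\int g\,d\mu_{x,n}^{(1)}\ge1/(2m^2)$ almost surely, and \eqref{eq:lecam} gives the assertion.
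\end{proof}

\section{Open questions}\label{sec:open}

The following problems are not settled by our results.

\begin{enumerate}
\item Our constant $c$ is small and not explicit. What is the optimal exponent in Theorem~\ref{thm:main} for a given system and noise level?
\item Does a polynomial rate hold for the natural measures of H\'enon maps, or for sampled hyperbolic and Lorenz flows? These systems are not uniformly expansive, and Theorem~\ref{thm:lower}(ii) shows that some substitute for this assumption is needed.
\item Can the noise law be completely unknown? Theorem~\ref{thm:unknown} treats only the variance of a Gaussian law.
\item The estimator $\nu_n$ solves a convex problem. Can the same rate be attained by an algorithm running in time polynomial in $n$?
\item What is the best H\"older exponent in Theorem~\ref{thm:holder}?
\end{enumerate}

\end{document}
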